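\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title{Log canonical models of elliptic fibrations\\ in any dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

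\begin{document}

\begin{abstract}
We determine the relative log canonical algebra of a Weierstrass fibration with a weighted section and a weighted vertical boundary, over a normal base of any dimension and characteristic. Over an excellent discrete valuation ring with arbitrary residue field, the log canonical model is one of three explicit surfaces. This extends the classification of Ascher and Bejleri. In general the model is a finite cover of a $\Gm$-scheme built from ideals on the base, and we prove that it exists over varieties of characteristic zero and over regular surfaces. When the discriminant and the boundary have simple normal crossings and $6$ is invertible, we describe every fiber and every wall. We show that this last description fails in characteristics $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

The log canonical model of a pair is unique, but the minimal model program seldom tells us what it looks like. For elliptic surfaces in characteristic zero, Ascher and Bejleri gave an explicit answer \cite[Theorem 1.1]{AB17}. They mark the section with weight $1$ and a reduced fiber with weight $a$, and run the program on each of Kodaira's fibers. As $a$ grows, the relative log canonical model passes from a Weierstrass fiber, through an intermediate fiber, to a twisted fiber. In this paper we remove the restrictions on the characteristic, the residue field, the weight of the section, and the dimension of the base.

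Let $T$ be a normal integral scheme with function field $K$. Let $f:W\to T$ be a Weierstrass fibration with section $S$ and fundamental line bundle $\LL$, given locally by
\begin{equation}\label{eq:W}
y^2+\alpha_1xy+\alpha_3y=x^3+\alpha_2x^2+\alpha_4x+\alpha_6 .
\end{equation}
A \emph{translation} is a change of coordinates $(x,y)\mapsto(x-\xi_2,\ y-\xi_1x-\xi_3)$. A Weierstrass cubic over a field is \emph{degenerate} if a translation over that field takes it to $y^2=x^3$. We always assume that the generic fiber of $f$ is nondegenerate. This allows smooth, nodal and quasi-elliptic curves, and it is necessary because a degenerate cubic is not semi-log canonical.

For a divisorial valuation $v$ over $T$, take an equation of $W$ near the center of $v$ and set
\begin{equation}\label{eq:mu}
\mu(v)=\max_{\text{translations over }K}\ \min_i\ \frac{v(\alpha_i)}{i}.
\end{equation}
This number takes the place of the Kodaira type. Fix a rational weight $0<b\le 1$.

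\begin{theorem}\label{thm:dvr}
Let $T$ be the spectrum of an excellent DVR with normalized valuation $v$, and put $\mu=\mu(v)$. Let $Y$ be either $W$ or, if $W$ is normal and $\mu<1$, the minimal resolution of $W$. Let $F$ be the reduced special fiber of $Y$, let $a\in[0,1]\cap\Q$, and let $X$ be the relative log canonical model of $(Y,bS+aF)$.
\begin{enumerate}
\item If $\mu=0$, then $X=W$.
\item If $\mu>0$ has denominator $d$, then $X$ is
\begin{enumerate}[label=(\roman*)]
\item $W$ for $a\le a_0$;
\item the \emph{twisted model} for $a\ge a_1$, whose special fiber is an irreducible curve $E$ with multiplicity $d$;
\item the \emph{intermediate model} for $a_0<a<a_1$, whose special fiber consists of $E$ with multiplicity $d$ and a copy of $\PP^1$ with multiplicity one. They meet at a node, and the section meets only the second curve.
\end{enumerate}
\end{enumerate}
These three models do not depend on $a$, $b$ or $Y$. The curve $E$ is $\PP^1$ if $d>1$ and is a Weierstrass cubic if $d=1$. The thresholds are
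\[
(a_0,a_1)=\begin{cases}(0,\ b)&\text{if $Y$ is the minimal resolution and $\mu\ge 1/2$,}\\
(1-\mu,\ 1-(1-b)\mu)&\text{otherwise.}\end{cases}
\]
\end{theorem}

The condition $\mu<1$ says that the equation is minimal. In residue characteristic zero the values of $\mu$ are as follows, where $\mathrm N_k$ denotes $y^2=x^2(x-t^k)$.
\[
\begin{array}{c|cccccccc}
\text{type}&\mathrm I_n,\mathrm N_0&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm I_n^*,\mathrm N_1&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\ \hline
\mu&0&1/6&1/4&1/3&1/2&2/3&3/4&5/6
\end{array}
\]
Taking $b=1$, with $Y$ the minimal resolution for the Kodaira types and $Y=W$ for the types $\mathrm N_k$, we recover \cite[Theorem 1.1]{AB17}.

Now let $T$ have any dimension. Let $\Delta$ be a $\Q$-divisor with coefficients in $[0,1]$ such that $K_T+\Delta$ is $\Q$-Cartier, and let $A_\Delta(v)$ denote the log discrepancy. Neither $(T,\Delta)$ nor $W$ is assumed to be log canonical. Define ideal sheaves
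\[
\cI_{m,k}=\{h\in\cO_T:\ v(h)\ge (m-k)\mu(v)-mA_\Delta(v)\ \text{for all divisorial }v\},
\]
and put
\[
\cP=\bigoplus_m\ \bigoplus_{0\le 24j\le bm}\cI_{m,24j}\otimes\LL^{-24j},\qquad
T_\tau=\Proj_T\bigoplus_m\cI_{m,\tau m}\quad(\tau\in[0,b]\cap\Q).
\]
For example, $T_1$ is the log canonical modification of $(T,\Delta)$.

\begin{theorem}\label{thm:general}
Consider the relative log canonical model $X$ of $(W,bS+f^*\Delta)$ over $T$.
\begin{enumerate}
\item The model $X$ exists if and only if $\cP$ is finitely generated, and it is then a finite cover of $\Proj\cP$ of degree $24$. If $W$ is normal, $X$ is the normalization of $\Proj\cP$ in the function field of $W$. The cover is given by the function $19\psi_3^3-2\psi_2^8$, where $\psi_n$ is the $n$-th division polynomial.
\item If $X$ exists, the strict transform of $S$ is isomorphic to $T_b$, and for every $p\in T$,
\[
\dim X_p=1+\max_{0\le\tau\le b}\dim (T_\tau)_p .
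\]
\item The model $X$ exists if $T$ is a variety over an algebraically closed field of characteristic zero. It also exists if $T$ is regular of dimension at most two, in any characteristic, including mixed characteristic.
\end{enumerate}
\end{theorem}

We do not prove existence over every base of positive or mixed characteristic. Already for a constant family, that would amount to the existence of log canonical modifications. In the normal crossing case, however, the answer is completely explicit.

\begin{theorem}\label{thm:snc}
Suppose that $T$ is regular, that $6$ is invertible on $T$, and that $\Delta=\sum a_jD_j$, where $\sum D_j$ is a simple normal crossing divisor containing the discriminant locus. Put $\mu_j=\mu(\ord_{D_j})$. Let $\tau_j$ be the point of $[0,b]$ nearest to $1-(1-a_j)/\mu_j$, with $\tau_j=0$ if $\mu_j=0$.
\begin{enumerate}
\item The model $X$ exists and is flat over $T$.
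\item The reduced fiber over $p\in T$ is a nodal chain. It has one component for each interval into which the numbers $\tau_j$ with $p\in D_j$ cut $[0,b]$. The first component is $\PP^1$ or a Weierstrass cubic, the others are $\PP^1$, and the section meets only the last.
\item Two choices of weights give the same birational model of $W$ if and only if, for every $p$, they give the same order relations among $0$, $b$ and the $\tau_j$ with $p\in D_j$.
\end{enumerate}
In characteristics $2$ and $3$, flatness can fail even for $T=\mathbb A^2$, $\Delta=0$ and a discriminant supported on a line.
\end{theorem}

The closest earlier results are in characteristic zero. The case $Y=W$, $b=1$ of Theorem \ref{thm:dvr} is treated there in \cite{AB21}, and Inchiostro \cite{Inc} studies these surfaces when the section is weighted. La Nave \cite{LN}, followed by \cite{AB21,Inc}, runs the minimal model program step by step on total spaces of degenerations of elliptic surfaces. For a very small horizontal weight, \cite{ISZ,IZ} replace those steps by a minimal model program on the base. Theorem \ref{thm:general} shows that for a general weight the answer is governed by the whole family of bases $T_\tau$. Miranda \cite{Mir} constructs smooth flat models of elliptic threefolds after blowing up the base, whereas the base in Theorem \ref{thm:snc} is unchanged.

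The definition of $\mu$ is suggested by Tate's algorithm \cite{Tate}. Away from $2$ and $3$, that algorithm is related to twisted models in \cite{BPS}. Over imperfect residue fields there are fiber types beyond Kodaira's \cite{Szy}, but we use no list of fiber types. Instead we show that every vertical divisor over $W$ is bounded below by an explicit valuation with the same log discrepancy (Proposition \ref{prop:key}). The argument uses the weight functions of \cite{MN}, and a transcendental base change that imitates the root stacks of \cite{AV}.

We fix an excellent regular ring of finite dimension, such as a field, $\Z$ or an excellent DVR. All schemes are separated and essentially of finite type over it, and canonical sheaves are taken relative to it. The index $m$ runs over the multiples of a sufficiently divisible integer $m_0$.

\section{Valuations and log canonical models}

Let $Y$ be an integral scheme. A \textbf{divisorial valuation} over $Y$ is a valuation $w=c\ord_P$, where $c\in\Q_{>0}$ and $P$ is a prime divisor on a normal proper birational model of $Y$. The \textbf{weight} of a rational $m$-canonical form $\sigma$ is
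\[
\wt_w(\sigma)=c\,(\ord_P\sigma+m).
\]
If $\sigma$ generates $\cO_Y(m(K_Y+D))$ at the center of $w$, then $\wt_w(\sigma)/m$ is the log discrepancy $A_{Y,D}(w)$. We use two standard facts; see \cite[\S2.1]{Kol}.
\begin{enumerate}[label=(V\arabic*)]
\item If $Y$ is regular and $D$ is a reduced simple normal crossing (snc) divisor, then $A_{Y,D}(w)\ge0$. Equality holds when $w$ is monomial in local equations of the components of $D$.
\item For a dominant morphism $Y\to T$ of finite type, a divisorial valuation over $Y$ restricts to a valuation over $T$ that is trivial or divisorial. This follows from the Abhyankar--Zariski criterion and the dimension formula. In the second case we call the valuation \textbf{vertical}.
\end{enumerate}

Given an integer $N\ge1$ and a new variable $\pi$, the \textbf{Gauss extension} $w'$ of $w$ is defined by $w'(\sum h_i\pi^i)=\min_i(w(h_i)+i/N)$.

\begin{lemma}\label{lem:gauss}
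The valuation $w'$ is divisorial over $Y\times\mathbb A^1$, and $\wt_{w'}(\sigma\wedge d\pi/\pi)=\wt_w(\sigma)$ for every rational canonical form $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is the spectrum of the valuation ring of $w$, with uniformizer $t$. After multiplying $\sigma$ by a function we may assume $\wt_w(\sigma)=0$. Then $\sigma\wedge d\pi/\pi$ generates the log canonical sheaf of the snc divisor $\{t\pi=0\}$. Since $w'$ is monomial in $t$ and $\pi$ with rational weights, it is divisorial and (V1) applies.
\end{proof}

\begin{definition}
Let $(Y,D)$ be a pair, proper over $T$, with $Y$ integral and demi-normal and $K_Y+D$ a $\Q$-Cartier divisor. Its \textbf{log canonical algebra} is the sheaf $\cR=\bigoplus_m\cR_m$ on $T$, where $\cR_m(U)$ consists of the sections $\sigma$ of $m(K_Y+D)$ on $Y_U$ such that $\wt_w(\sigma)\ge0$ for all divisorial $w$ over $Y_U$. If $\cR$ is finitely generated, then $\Proj_T\cR$ is the \textbf{relative log canonical model}.
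\end{definition}

Finite generation of a sheaf of algebras is always meant to include quasi-coherence. Suppose that the normalization of $Y$, together with $D$ and the conductor, has a log resolution. By (V1) it is then enough to impose $\wt_w(\sigma)\ge0$ at the exceptional divisors of that resolution. So this is the usual definition, used also in \cite{AB17}, in which exceptional divisors receive coefficient one.

\section{Preliminaries on Weierstrass cubics}

Let $B=K[x,y]$ be the coordinate ring of the affine curve \eqref{eq:W}. Write $\deg g$ for the order of the pole of $g\in B$ at infinity. For $k\in\{0,2,3,4,\dots\}$ let $e_k$ be the monomial $x^i$ or $x^iy$ of degree $k$. These monomials form a basis of $B$, and in sums $\sum g_ke_k$ the index $k=1$ is omitted. Let $\omega$ be the invariant differential of \eqref{eq:W}. It generates the relative dualizing sheaf and is unchanged by translations.

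\subsection{Singular cubics}
Let $C$ be a Weierstrass cubic over a field $\kappa$, and suppose that $C$ is not regular. Its normalization $C^\nu$ has a rational point, so $H^0(\cO_{C^\nu})=\kappa$. Since $h^1(\cO_C)=1$, the sheaf $\cO_{C^\nu}/\cO_C$ has dimension one over $\kappa$. The singular point is therefore rational, and after a translation
\begin{equation}\label{eq:node}
y^2+\alpha_1xy-\alpha_2x^2=x^3,\qquad \omega=\frac{dz}{Q(z)},\qquad Q(z)=z^2+\alpha_1z-\alpha_2 .
\end{equation}
Here $z=y/x$ is a coordinate on $C^\nu=\PP^1$. If $C$ is nondegenerate, then $Q$ is squarefree in $\kappa[z]$, so the conductor $\{Q=0\}$ is reduced.

\begin{lemma}\label{lem:slc}
Let $W'$ be a Weierstrass fibration over an excellent DVR, with section $S'$ and nondegenerate special fiber $F'$. Then $(W',S'+F')$ is semi-log canonical.
\end{lemma}

\begin{proof}
If the generic fiber is regular, then $W'$ is normal. By inversion of adjunction for excellent surfaces \cite[Theorem 5.1]{Tan}, the pair is log canonical near the reduced curve $F'$ provided that the different on the normalization of $F'$ has coefficients at most one. This different is the point at infinity plus the conductor, which is reduced.

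Otherwise the generic fiber has a rational singular point. Its coordinates are integral, because $W'$ is smooth over the base along $S'$. So we may assume that \eqref{eq:node} holds over the DVR, and the normalization of $W'$ is the projective line with coordinate $z$. The reduction of $Q$ is squarefree. Hence $\{Q=0\}$, $\{z=\infty\}$ and the special fiber form an snc divisor, and (V1) applies.
\end{proof}

The degenerate cubic $(y-\xi_1x-\xi_3)^2=(x-\xi_2)^3$ has coefficients
\[
\alpha_1=-2\xi_1,\quad \alpha_2=-3\xi_2-\xi_1^2,\quad\alpha_3=-2\xi_3,\quad\alpha_4=3\xi_2^2-2\xi_1\xi_3,\quad\alpha_6=-\xi_2^3-\xi_3^2 .
\]
Give $\alpha_i$ weight $i$. Put $q=4$ in characteristic $2$, $q=3$ in characteristic $3$, and $q=1$ otherwise. Then
\begin{equation}\label{eq:xi}
\xi_i^{\,q}\text{ is a homogeneous polynomial of weight $iq$ in the $\alpha$'s over the prime field.}
\end{equation}
Indeed, in characteristic $2$ we have $\xi_2^2=\alpha_4$, $\xi_1^4=\alpha_2^2+\alpha_4$ and $\xi_3^4=\alpha_6^2+\alpha_4^3$. In other characteristics we solve for $\xi_1$ and $\xi_3$, and then use $\alpha_6$ in characteristic $3$ and $\alpha_2$ otherwise.

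\subsection{Optimal coordinates}
Fix a divisorial valuation $v$ over $T$, scaled to have value group $\Z$. Let $\cO_v$ be its valuation ring, $t$ a uniformizer, and $\kappa$ the residue field.

\begin{lemma}
The maximum in \eqref{eq:mu} exists and lies in $\frac14\Z\cup\frac16\Z$.
\end{lemma}

\begin{proof}
The numbers $\min_iv(\alpha_i)/i$ lie in this set, so we need only bound them. Suppose they are unbounded. The invariant $c_4$ and the discriminant are homogeneous and unchanged by translations, so both vanish. By \cite[III.1.4]{Sil} the cubic is then degenerate over $\overline K$. By \eqref{eq:xi} its parameters $\xi_i$ are purely inseparable over $K$.

A translation with parameters $\eta_i\in K$ replaces the $\xi_i$ by
\[
\xi_1'=\xi_1-\eta_1,\qquad\xi_2'=\xi_2-\eta_2,\qquad\xi_3'=\xi_3-\eta_3+\xi_1'\eta_2 .
\]
By \eqref{eq:xi}, the $\xi_i'$ tend to zero along a sequence of translations for which $\min_iv(\alpha_i)/i\to\infty$. So the $\xi_i$ lie in the completion of $K$. This completion is separable over $K$, because $\cO_v$ is excellent. Thus $\xi_i\in K$ and the generic fiber is degenerate, a contradiction.
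\end{proof}

Coordinates that attain $\mu=\mu(v)$ are called \textbf{optimal} for $v$. If $6$ is invertible on $T$, an equation $y^2=x^3+\alpha_4x+\alpha_6$ is optimal for all $v$ at once, since $\alpha_4$ and $\alpha_6$ are unit multiples of the invariants $c_4$ and $c_6$. In that case
\begin{equation}\label{eq:tame}
\mu(v)=\min\{v(\alpha_4)/4,\ v(\alpha_6)/6\}.
\end{equation}

Given an equation and a rational number $r\le\min_iv(\alpha_i)/i$, define a function on $B$ by
\[
v_r\Big(\sum g_ke_k\Big)=\min_k\,(v(g_k)+kr).
\]
Unless we say otherwise, $v_r$ is formed in optimal coordinates. Choose $N$ with $Nr\in\Z$ and let $v'$ be the Gauss extension of $v$ to $K'=K(\pi)$. Its valuation ring $\cO'$ has uniformizer $\pi$ and residue field $\kappa(u)$, where the residue $u$ of $t/\pi^N$ is transcendental over $\kappa$. The functions
\[
x'=\pi^{-2Nr}x,\qquad y'=\pi^{-3Nr}y
\]
satisfy a Weierstrass equation with coefficients $\pi^{-iNr}\alpha_i\in\cO'$. Let $W_r\to\Spec\cO'$ be the resulting fibration, with section $S_r$ and special fiber $F_r$.

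\begin{lemma}\label{lem:reduction}
In optimal coordinates, $F_\mu$ is nondegenerate over $\kappa(u)$.
\end{lemma}

\begin{proof}
Let $G_i$ be the set of residues of $\pi^{-iN\mu}h$, for $h\in K$ with $v(h)\ge i\mu$. Thus $G_i=\kappa u^{i\mu}$ if $i\mu\in\Z$, and $G_i=0$ otherwise. The $i$-th coefficient of $F_\mu$ lies in $G_i$.

Suppose $F_\mu$ is degenerate with parameters $\xi_i\in\kappa(u)$. By \eqref{eq:xi} we have $\xi_i^q\in G_{iq}$. A rational function with a power that is a monomial is itself a monomial, so $\xi_i\in G_i$. Choose corresponding elements $h_i\in K$. After the translation with parameters $h_i$, the equation satisfies $v(\alpha_i)>i\mu$ for all $i$. This contradicts optimality.
\end{proof}

Let $w$ be a divisorial valuation over $W$ with $w|_K=v$. For a nonzero rational canonical form $\theta$ on $T$, put
\[
\rho(w)=\wt_v(\theta)-\wt_w(\omega\otimes\theta).
\]
This does not depend on $\theta$. By Lemma \ref{lem:gauss} it is unchanged when $v$ and $w$ are replaced by their Gauss extensions.

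\begin{prop}\label{prop:key}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item In any coordinates, and for any rational $r\le\min_iv(\alpha_i)/i$, the function $v_r$ defines a divisorial valuation over $W$ with $\rho(v_r)=r$.
\item In optimal coordinates, every divisorial valuation $w$ over $W$ extending $v$ satisfies
\[
\rho(w)\le\mu(v)\qquad\text{and}\qquad w(g)\ge v_{\rho(w)}(g)\ \text{ for all }g\in B.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The invariant differential of $W_r$ is $\pi^{Nr}\omega$. If $\theta'$ is a canonical form on $K'$ with $\wt_{v'}(\theta')=0$, then $\pi^{Nr}\omega\otimes\theta'$ generates $\omega_{W_r}(F_r)$. So for each divisorial valuation $w'$ over $W_r$ extending $v'$,
\begin{equation}\label{eq:rho}
A_{W_r,F_r}(w')=r-\rho(w').
\end{equation}

The fiber $F_r$ is integral, and the monomials $\pi^{-kNr}e_k$ reduce to a basis of its affine coordinate ring. Hence $\frac1N\ord_{F_r}$ is given on $B\otimes_KK'$ by $\min_k(v'(g_k)+kr)$. It follows that $v_r$ is the restriction of this valuation, and so is divisorial by (V2). It also follows that $\frac1N\ord_{F_r}$ is the Gauss extension of $v_r$. Its log discrepancy is zero, so \eqref{eq:rho} proves (a).

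For (b), take $r=\mu$ and let $w'$ be the Gauss extension of $w$. By Lemmas \ref{lem:slc} and \ref{lem:reduction}, the pair $(W_\mu,S_\mu+F_\mu)$ is semi-log canonical. With \eqref{eq:rho} this gives
\[
\mu-\rho(w)\ge w'(S_\mu)\ge0 .
\]
The functions $x'$ and $y'$ are sections of $\cO(2S_\mu)$ and $\cO(3S_\mu)$. Therefore $w(x)\ge2\mu-2w'(S_\mu)\ge2\rho(w)$, and likewise $w(y)\ge3\rho(w)$. So $w(e_k)\ge k\rho(w)$ for all $k$, which proves (b).
\end{proof}

\begin{remark}\label{rem:integral}
\upshape Let $F$ be the special fiber of $W\times_T\Spec\cO_v$. Then $\rho(\ord_F)=0$, so by (b) optimal coordinates have no pole along $F$. They are therefore obtained from an equation of $W$ by a translation over $\cO_v$. In particular $v_0=\ord_F$, and the center of $v_{\mu(v)}$ on $W$ lies outside $S$.
\end{remark}

\section{The log canonical algebra}

The algebra $\cR$ of $(W,bS+f^*\Delta)$ may be computed locally. So let $T=\Spec\cO$, let $W$ be given by \eqref{eq:W}, and let $\vartheta$ be a generator of $\cO_T(m_0(K_T+\Delta))$. The sections of $m(K_W+bS+f^*\Delta)$ are the forms
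\[
\sigma=g\,\omega^m\otimes\vartheta^{m/m_0},\qquad g\in\cO[x,y],\quad\deg g\le bm .
\]
We identify $\sigma$ with $g$ and write $R_m=\cR_m(T)$.

\begin{theorem}\label{thm:algebra}
Let $v$ be a divisorial valuation over $T$. A section $\sigma$ as above has nonnegative weight at all divisorial extensions of $v$ if and only if it has nonnegative weight at $v_{\mu(v)}$. Consequently
\[
R_m=\big\{g\in\cO[x,y]:\ \deg g\le bm,\ \ v_{\mu(v)}(g)\ge m(\mu(v)-A_\Delta(v))\text{ for all }v\big\}.
\]
If $6$ is invertible and the equation is $y^2=x^3+\alpha_4x+\alpha_6$, then $\cR_m=\bigoplus_{k\le bm}\cI_{m,k}\,e_k$.
\end{theorem}

\begin{proof}
Write $g=\sum g_ke_k$ in coordinates optimal for $v$, and let $w$ extend $v$. Since $k\le m$, Proposition \ref{prop:key} gives
\begin{align*}
\wt_w(\sigma)&=w(g)-m\rho(w)+mA_\Delta(v)\\
&\ge\min_k\big(v(g_k)-(m-k)\rho(w)\big)+mA_\Delta(v)\\
&\ge\min_k\big(v(g_k)-(m-k)\mu(v)\big)+mA_\Delta(v)=\wt_{v_{\mu(v)}}(\sigma).
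\end{align*}
This proves the first claim. Valuations that are not vertical impose no condition, because $b\le1$ and the conductor of the generic fiber is reduced. The last claim holds because the short equation is optimal for all $v$.
\end{proof}

So in every dimension only ``Weierstrass'' and ``twisted'' divisors occur.

\begin{cor}
Suppose that $W$ is normal, that the pair has a log resolution, and that $X$ exists. Then every prime divisor on $X$ that is not a divisor on $W$ is of the form $v_{\mu(v)}$.
\end{cor}

\begin{proof}
Such a divisor $w$ is vertical and has coefficient one in the boundary of $X$. Its homogeneous ideal is therefore $\{\wt_w>0\}$, a prime of height one. Put $v=w|_K$. By the inequality above, this ideal contains the nonzero prime $\{\wt_{v_{\mu(v)}}>0\}$. The two are equal, so $v_{\mu(v)}$ is centered at the generic point of the divisor.
\end{proof}

\section{Relative log canonical models I: DVRs and normal crossings}

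\subsection{A local computation}\label{sec:local}
Let $(\cO,\fm,\kappa)$ be a regular local ring, and let $t_1,\dots,t_n$, with $n\ge1$, be part of a regular system of parameters. Fix rational numbers $\mu_j>0$ and $\tau_j$. Fix also an equation \eqref{eq:W} over $\cO$ with $\ord_{t_j}(\alpha_i)\ge i\mu_j$ for all $i,j$. In this subsection the valuations $v_r$ are formed in these coordinates. Put
\[
\lambda_j(m,k)=\mu_j\max(0,\tau_jm-k),\qquad
\epsilon_{m,k}=\prod_jt_j^{\lceil\lambda_j(m,k)\rceil}\cdot e_k\,\zeta^m,
\]
where the variable $\zeta$ records the degree, and set
\begin{equation}\label{eq:mono}
R=\bigoplus_m\bigoplus_{k\le bm}\cO\,\epsilon_{m,k}.
\end{equation}
The degree $m$ part consists of the $g\in\cO[x,y]$ with $\deg g\le bm$ and $(\ord_{t_j})_{\mu_j}(g)\ge m\mu_j\tau_j$ for all $j$. So $R$ is a ring.

Replacing $\tau_j<0$ by $0$ does not change $R$. Replacing $\tau_j>b$ by $b$ divides $R_m$ by $t_j^{\mu_j(\tau_j-b)m}$, which does not change $\Proj R$. We therefore assume $0\le\tau_j\le b$. Let $0=s_0<\dots<s_c=b$ be the distinct numbers among $0,\tau_1,\dots,\tau_n,b$. For $1\le l\le c$, let $J_l=\{j:\tau_j\ge s_l\}$. Let $d_l$ be the least positive integer such that $d_l\mu_j\in\Z$ for all $j\in J_l$.

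\begin{prop}\label{prop:chain}
The algebra $R$ is finitely generated, and $X=\Proj R$ is flat over $\cO$. The reduced closed fiber is a nodal chain $C_1\cup\dots\cup C_c$, and the section meets only $C_c$. Each $C_l$ is $\PP^1_\kappa$, except that $C_1$ is a Weierstrass cubic when $d_1=1$. As a birational model of $W$, the scheme $X$ depends only on the order relations among $0,\tau_1,\dots,\tau_n,b$.
\end{prop}

\begin{proof}
Consider the monomials $t^ux^iy^{i'}\zeta^m$ with $2i+3i'\le bm$ and $u_j\ge\lambda_j(m,2i+3i')$ for all $j$. They lie in $R$, by its description in terms of valuations, and they span it. Their exponents form a finitely generated monoid by Gordan's lemma. So $R$ is finitely generated, and $X$ is flat because each $R_m$ is free.

\emph{The components.} Let $v=\ord_\fm$ and $r_l=\sum_{j\in J_l}\mu_j$. Then $v(\alpha_i)\ge ir_l$. By Proposition \ref{prop:key}(a), the formula
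\[
\nu_l(g\zeta^m)=v_{r_l}(g)-m\sum_{j\in J_l}\mu_j\tau_j
\]
defines a valuation on the graded ring $R$. We have
\[
\nu_l(\epsilon_{m,k})=\sum_{j\in J_l}\big(\lceil\lambda_j(m,k)\rceil-\mu_j(\tau_jm-k)\big)+\sum_{j\notin J_l}\lceil\lambda_j(m,k)\rceil\ \ge 0,
\]
with equality exactly when
\begin{equation}\label{eq:survive}
s_{l-1}m\le k\le s_lm\quad\text{and}\quad d_l\mid k .
\end{equation}
Hence $\fp_l=\{\nu_l>0\}$ is a homogeneous prime. It is spanned by $\fm R$ and the basis elements that violate \eqref{eq:survive}.

It follows that $\bigcap_l\fp_l$ is spanned by $\fm R$ and the $\epsilon_{m,k}$ for which some $\lambda_j(m,k)$ is not an integer. A sufficiently divisible power of such an element is $t_j$ times one of the monomials above, and so lies in $\fm R$. Thus the reduced closed fiber is the union of the $C_l=\Proj R/\fp_l$.

\emph{Their shape.} The product $e_ke_{k'}$ equals $e_{k+k'}$ unless $k$ and $k'$ are both odd. In that case it equals $e_{k+k'}+\sum_i\pm\alpha_ie_{k+k'-i}$. If $l>1$, then $J_l$ omits some index, so $v(\alpha_i)>ir_l$ and the extra terms vanish in $R/\fp_l$. This ring is then the monoid algebra of \eqref{eq:survive}, and $C_l\cong\PP^1$.

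For $l=1$, set $\epsilon_{m_0,0}=1$ in $R/\fp_1$. We obtain a ring $G$ with basis $\bar e_k$, for $d_1\mid k$ and $k\ne1$, in which $\bar e_k\bar e_{k'}=\bar e_{k+k'}+(\text{lower terms})$. The degree $m$ part of $R/\fp_1$ is the span of the $\bar e_k$ with $k\le s_1m$. If $d_1>1$, then $G=\kappa[\bar e_{d_1}]$ and $C_1\cong\PP^1$. If $d_1=1$, then $\bar e_2$ and $\bar e_3$ satisfy a Weierstrass equation and $C_1$ is that cubic.

\emph{Their intersections.} The ring $R/(\fp_l+\fp_{l'})$ vanishes in positive degrees if $|l-l'|>1$. For $l'=l+1$ it has basis $\epsilon_{m,s_lm}$. So consecutive components meet in one reduced rational point. This point is smooth on both, since on $C_1$ it is the point at infinity. Hence it is a node. The homogeneous coordinate ring of the section has basis $\epsilon_{m,bm}$, and for $m>0$ these elements lie in $\fp_l$ whenever $l<c$. So the section meets only $C_c$.

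\emph{Charts.} The open sets $X_l=\{\epsilon_{m_0,s_lm_0}\ne0\}$, for $0\le l\le c$, cover the closed fiber and hence cover $X$. Since $s_lm_0$ is even, the coordinate ring of $X_l$ is spanned over $\cO$ by monomials $t^ux^iy^{i'}$ with $u\in\Z^n$, $i\in\Z$ and $i'\in\{0,1\}$. With $k=2i+3i'$, those that occur are given by
\begin{equation}\label{eq:chart}
\begin{aligned}
u_j&\ge0&&\text{if }\tau_j\le s_l,\qquad& i&\ge0&&\text{if }l=0,\\
u_j&\ge-\mu_jk&&\text{if }\tau_j\ge s_l,& k&\le0&&\text{if }l=c .
\end{aligned}
\end{equation}
These conditions depend only on the order relations.
\end{proof}

\subsection{Discrete valuation rings}

\begin{proof}[Proof of Theorem \ref{thm:dvr}]
By Remark \ref{rem:integral} we may assume that the equation of $W$ is optimal.

First let $Y=W$. Up to scaling, $v$ is the only divisorial valuation over $T$, and $A_\Delta(v)=1-a$. By Theorem \ref{thm:algebra}, $R_m$ consists of the $\sum_{k\le bm}g_ke_k$ with
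\begin{equation}\label{eq:two}
v(g_k)\ge0\qquad\text{and}\qquad v(g_k)\ge(m-k)\mu-m(1-a).
\end{equation}
If $\mu=0$ this gives $X=W$. If $\mu>0$ it is the algebra \eqref{eq:mono} with $n=1$ and $\tau=1-(1-a)/\mu$.

By Proposition \ref{prop:chain} there are three models. For $\tau\le0$ we get $W$. For $0<\tau<b$ the fiber has two components, and for $\tau\ge b$ it has one. In the last two cases put $E=C_1$. By \eqref{eq:chart} the coordinate ring of $X_0$ is $\{g\in B:v_\mu(g)\ge0\}$, so the local ring of $X$ at $E$ is the valuation ring of $v_\mu$. The value group is $\Z+\mu\Z=\frac1d\Z$, so $E$ has multiplicity $d$. If $0<\tau<b$, then by \eqref{eq:chart} the chart $X_2$ is an open neighborhood of $S$ in $W$, so $C_2$ has multiplicity one. Finally, $\tau\le0$ means $a\le1-\mu$, and $\tau\ge b$ means $a\ge1-(1-b)\mu$.

Now let $W$ be normal with $\mu<1$, and let $Y$ be its minimal resolution. Let $P$ be a vertical divisor over $W$ with $\ord_P(t)=N$, and put $w=\frac1N\ord_P$. The discrepancy of $P$ over $W$ is $N(1-\rho(w))-1$. It is an integer, and it exceeds $-1$ because $\rho(w)\le\mu<1$. So $W$ has canonical singularities and $Y\to W$ is crepant. Since $Y$ is regular, $P$ lies on $Y$ if and only if $\rho(w)=1-1/N$. In particular, $v_r$ lies on $Y$ whenever $r=1-1/N\le\mu$.

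Write a form as $t^{-am}g\,(\omega\otimes\theta)^m$, where $\theta$ generates $\omega_T$, $g\in B$ and $\deg g\le bm$. It has a pole of order at most $am$ along a component $P$ of $F$ exactly when $w(g)\ge am\rho(w)$. By Proposition \ref{prop:key}(b), this follows from the same condition at the component $v_{\rho(w)}$. Hence the sections of $m(K_Y+bS+aF)$ are given by
\begin{equation}\label{eq:regular}
v(g_k)\ge r(am-k)\qquad\text{for all }r=1-1/N\le\mu,\quad N=1,2,\dots
\end{equation}
The computation in Theorem \ref{thm:algebra} applies to any $g\in B$ of degree at most $m$. So the weight conditions are again the second inequality in \eqref{eq:two}.

If $\mu<1/2$, only $r=0$ occurs in \eqref{eq:regular}, and we obtain the same algebra as for $W$. If $\mu\ge1/2$, then $\mu\in\{\frac12,\frac23,\frac34,\frac56\}$, so $r=\mu$ occurs. Then \eqref{eq:regular} reads $v(g_k)\ge\mu\max(0,am-k)$. This implies the second inequality in \eqref{eq:two}, because $\mu<1$. We obtain \eqref{eq:mono} with $\tau=a$, and the thresholds are $0$ and $b$.
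\end{proof}

\subsection{Normal crossing discriminants}
The next lemma expresses the familiar fact that the $j$-invariant extends across a normal crossing discriminant. We give an Abhyankar--Jung argument that works whenever $6$ is invertible.

\begin{lemma}\label{lem:linear}
In the setting of Theorem \ref{thm:snc}, $\mu(v)=\sum_j\mu_j\,v(D_j)$ for all divisorial $v$.
\end{lemma}

\begin{proof}
Work over a local ring $\cO$ of $T$, with equation $y^2=x^3+\alpha_4x+\alpha_6$. Let $t_j$ be equations of the $D_j$ through the closed point. Let $\widetilde\cO$ be the strict henselization of $\cO$ with sixth roots of the $t_j$ adjoined. It is a regular local ring, faithfully flat over $\cO$. The polynomial $x^3+\alpha_4x+\alpha_6$ defines a cover that is \'etale outside $\sum D_j$, with Galois group of order dividing $6$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, its roots $x_1,x_2,x_3$ lie in $\widetilde\cO$. Their differences divide the discriminant, so each is a unit times a monomial in the $t_j^{1/6}$.

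Let $h$ be the greatest common divisor of $x_1-x_2$ and $x_2-x_3$. If neither quotient by $h$ were a unit, then $(x_1-x_3)/h$ would be a nonunit divisible by no $t_j^{1/6}$, which is impossible. Since $x_1+x_2+x_3=0$, we get $(x_1,x_2,x_3)=(h)$. Thus $\alpha_4/h^2$ and $\alpha_6/h^3$ lie in $\widetilde\cO$ and one of them is a unit. So one of $\alpha_4^3$, $\alpha_6^2$ divides the other, in $\widetilde\cO$ and hence in $\cO$. It then divides the discriminant, and so is a unit times a monomial in the $t_j$. Now use \eqref{eq:tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snc}(1) and (2)]
By (V1) we have $A_\Delta(v)\ge\sum(1-a_j)v(D_j)$. Together with Lemma \ref{lem:linear}, this shows that the conditions defining $\cI_{m,k}$ follow from those at the $D_j$. So
\[
\cI_{m,k}=\cO_T\Big(-\sum_j\big\lceil\max\{0,\ (m-k)\mu_j-m(1-a_j)\}\big\rceil D_j\Big).
\]
Divisors with $\mu_j=0$ do not contribute. By Theorem \ref{thm:algebra}, $\cR$ is locally of the form \eqref{eq:mono}, and $X=W$ away from the $D_j$ with $\mu_j>0$. The proof of finite generation in Proposition \ref{prop:chain} applies on any sufficiently small affine open set. The rest of that proposition gives flatness and the fibers.
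\end{proof}

\section{Relative log canonical models II: arbitrary base}

In residue characteristics $2$ and $3$ the optimal coordinates vary with $v$. We get around this by using a function that is the same in all of them. The division polynomials
\[
\psi_2=2y+\alpha_1x+\alpha_3,\qquad\psi_3=3x^4+(\alpha_1^2+4\alpha_2)x^3+\cdots
\]
lie in $\Z[\alpha_i,x,y]$. They are homogeneous of weights $3$ and $8$ when $x$ and $y$ have weights $2$ and $3$ \cite[Exercise 3.7]{Sil}. They are also unchanged by translations. It is enough to check this on a smooth cubic in characteristic zero, where $\psi_n$ is determined by its leading coefficient and by its zeros, the nonzero $n$-torsion points. Since $19\cdot3^3-2\cdot2^8=1$, the function
\[
\phi=19\psi_3^3-2\psi_2^8=e_{24}+(\text{terms of lower degree})
\]
is monic, homogeneous of weight $24$, and unchanged by translations. Globally it is a section of $\cO_W(24S)\otimes f^*\LL^{24}$.

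Over any ring $\cO$, the products $e_k\phi^j$ with $k\in\{0,2,3,\dots,23,25\}$ are monic, and they take each degree $0,2,3,\dots$ exactly once. So $\cO[x,y]$ is free of rank $24$ over $\cO[\phi]$.

\begin{lemma}\label{lem:phi}
Let $v$ be a divisorial valuation over $T$ and let $r\le\mu(v)$ be rational.
\begin{enumerate}[label=(\alph*)]
\item For $h_j\in K$ we have $v_r(\sum h_j\phi^j)=\min_j(v(h_j)+24jr)$.
\item Let $Z^{24}+\chi_1Z^{23}+\dots+\chi_{24}$ be the characteristic polynomial over $K[\phi]$ of a nonzero $g\in B$. Then $v_r(\chi_i)\ge i\,v_r(g)$ and $\deg\chi_i\le i\deg g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function attached to the equation of $W_r$ is $\phi'=\pi^{-24Nr}\phi$. Its powers form part of an $\cO'$-basis of $\cO'[x',y']$, which gives (a). The element $\pi^{-Nv_r(g)}g$ lies in $\cO'[x',y']$, so its characteristic polynomial has coefficients in $\cO'[\phi']$. This gives the first inequality in (b). The second follows by letting $r\to-\infty$, since $v_r(g)-r\deg g$ is eventually constant.
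\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Work over an affine open set as in Theorem \ref{thm:algebra}, and view $R=\bigoplus R_m\zeta^m$ inside $B[\zeta^{m_0}]$. By that theorem and Lemma \ref{lem:phi}(a),
\[
R_m\cap K[\phi]=\bigoplus_{24j\le bm}\cI_{m,24j}\,\phi^j .
\]
Call the resulting subalgebra $P$. These subalgebras glue to $\cP$, up to twisting the degree $m$ part by $\cO_T(m(K_T+\Delta))\otimes\LL^m$. Such a twist does not affect $\Proj$.

If $g\in R_m$, then $\chi_i\in\cO[\phi]$, and Lemma \ref{lem:phi}(b) gives $\chi_i\in P_{im}$. So $R$ is integral over $P$. On the other hand, $R$ is cut out of $B[\zeta^{m_0}]$ by valuation inequalities, so it is integrally closed in that ring. Hence
\[
R\text{ is the integral closure of }P\text{ in }B[\zeta^{m_0}].
\]
Integral closure commutes with localization, so $\cR$ is quasi-coherent if and only if $\cP$ is.

Over a dense open subset of $T$, the normalization of $W$ is regular and the conductor and $S$ form an snc divisor. There the weight conditions are vacuous. So in the quasi-coherent case, the fraction field of $R$ has degree $24$ over that of $P$.

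If $P$ is finitely generated, it is excellent, so $R$ is a finite $P$-module. If $R$ is finitely generated, then so is $P$ by the Artin--Tate lemma. When $W$ is normal, $B$ is normal, and so $R$ is normal. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
The homogeneous ideal of the strict transform of $S$ consists of the $g\in R_m$ with $\deg g<bm$. The quotient in degree $m$ is therefore the ideal formed by the coefficients of $e_{bm}$ in elements of $R_m$. This coefficient is unchanged by translations, so it lies in $\cI_{m,bm}$ by Theorem \ref{thm:algebra}. Every $h\in\cI_{m,bm}$ occurs, because $h\phi^{bm/24}\in R_m$. So the strict transform is $T_b$.

For the fiber dimension we may replace $X$ by $\Proj P$, on which $\Gm$ acts by scaling $\phi$. We use the standard variation of quotients, as in \cite{Tha}. Say that the elements of $\cI_{m,k}\phi^{k/24}$, for $m>0$, have \emph{slope} $k/m$. Let $U_\tau\subset\Proj P$ be the open set where some element of slope $\tau$ is nonzero. Then $U_\tau\to T_\tau$ is a good quotient by $\Gm$.

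Choose finitely many bihomogeneous generators of $P$, and call $\tau$ \emph{general} if it is not the slope of any of them. To a geometric point attach the convex hull of the slopes of the generators that do not vanish there. The point lies in $U_\tau$ exactly when this interval contains $\tau$. It is fixed exactly when the interval is a single point.

Thus, for general $\tau$, the geometric fibers of $U_\tau\to T_\tau$ are one-dimensional orbits, and finitely many such $U_\tau$ cover the points that are not fixed. The fixed points lie in finitely many $U_\tau$, and those in a given $U_\tau$ map injectively to $T_\tau$. This gives
\[
1+\max_{\tau\text{ general}}\dim(T_\tau)_p\ \le\ \dim X_p\ \le\ 1+\max_{\tau}\dim(T_\tau)_p .
\]
Finally, for any $\tau$ and any general $\tau'$ close to it, we have $U_{\tau'}\subset U_\tau$. This induces a proper birational morphism $T_{\tau'}\to T_\tau$ over $T$, so the two maxima agree.
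\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(3)]
We keep $T$ affine, as in Theorem \ref{thm:algebra}.

\emph{Characteristic zero.} If the generic fiber is nodal, replace $\alpha_6$ by $2\alpha_6$ in a short equation. This makes the generic fiber smooth, and by \eqref{eq:tame} it does not change $\cP$. So by (1) we may assume that $W$ is normal. We use the theorem of Odaka and Xu \cite[Theorem 1.1]{OX}: if $V$ is a normal variety and $\Theta$ is a boundary with $K_V+\Theta$ a $\Q$-Cartier divisor, then $(V,\Theta)$ has a log canonical model over $V$.

Let $V=\Spec\bigoplus_{l\ge0}H^0(W,lS)$, and let $\Theta$ be the cone over $f^*\Delta$. The total space of $\cO_W(-S)$ maps properly and birationally to $V$, contracting only the zero section. Its canonical divisor plus the zero section is the pullback of $K_W$. Since $K_W+f^*\Delta\sim_\Q0$, we get $K_V+\Theta\sim_\Q0$.

Let $\gamma:Z\to W$ be a log resolution of $(W,f^*\Delta)$. Let $D_Z$ be the strict transform of $f^*\Delta$ plus the reduced exceptional divisor. The total space of $\gamma^*\cO_W(-S)$ is a log resolution of $(V,\Theta)$. So the log canonical algebra of $(V,\Theta)$ over $V$ is
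\[
\bigoplus_{m,l\ge0}H^0\big(Z,\ m(K_Z+D_Z)+l\gamma^*S\big).
\]
This algebra is finitely generated, and hence so is its subalgebra with $l=bm$. In degree $m$, that subalgebra consists of the sections $\sigma$ of $m(K_W+bS+f^*\Delta)$ with $\wt_w(\sigma)+bm\,w(S)\ge0$ for all $w$. It contains $R_m$. Since $v_{\mu(v)}(S)=0$ by Remark \ref{rem:integral}, Theorem \ref{thm:algebra} shows that it equals $R_m$.

\emph{Regular bases of dimension at most two.} Here $\dim W\le3$, so a log resolution exists by \cite{CP,CJS}. Its exceptional divisors restrict to finitely many valuations over $T$. By the first claim of Theorem \ref{thm:algebra}, these valuations alone define $\cR$, and hence $\cP$.

Choose a sequence of point blowups $\beta:T'\to T$ on which they all become divisors. Let $D_1,\dots,D_n$ be these divisors together with all exceptional curves of $\beta$. For $k\le bm$ divisible by $24$ we then have $\cI_{m,k}=\beta_*\cO_{T'}(-\lceil H_{m,k}\rceil)$, where
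\[
H_{m,k}=\sum_i\max\{0,\ (m-k)\mu(\ord_{D_i})-mA_\Delta(\ord_{D_i})\}\,D_i .
\]
Let $\Sigma$ be the monoid of triples $(m,k,H)$, with $(m,k)$ as above, such that $H\ge H_{m,k}$ is an integral combination of the $D_i$ and $-H$ is $\beta$-nef. It is finitely generated by Gordan's lemma.

Each $\cI_{m,k}$ equals $\beta_*\cO(-H)$ for some $(m,k,H)\in\Sigma$. Indeed, take $H=\sum\ord_{D_i}(\cI_{m,k})D_i$. No exceptional curve is a fixed component of $|-H|$, so $-H$ is $\beta$-nef. By \cite[Theorems 7.1 and 12.1]{Lip}, $\beta$-nef line bundles are globally generated, and products of complete ideals on $T$ are complete. Therefore
\[
\beta_*\cO(-H)\cdot\beta_*\cO(-H')=\beta_*\cO(-H-H')
\]
for any two triples in $\Sigma$. So $P$ is generated by the finitely many modules $\beta_*\cO(-H)\,\phi^{k/24}\zeta^m$ attached to generators of $\Sigma$.
\end{proof}

\section{Wall and chamber structure}

\subsection{The walls for a normal crossing discriminant}

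\begin{proof}[Proof of Theorem \ref{thm:snc}(3)]
By Proposition \ref{prop:chain}, the same order relations give the same model. Conversely, by Theorem \ref{thm:dvr}, the model over the generic point of $D_j$ tells us whether $\tau_j$ is $0$, is $b$, or lies strictly between them.

Suppose that $\tau_j$ and $\tau_{j'}$ both lie strictly between, and localize at a point of $D_j\cap D_{j'}$. Let $E_j\subset X$ be the closure of the twisted component over $D_j$, and let $A_{j'}$ be the strict transform of $f^{-1}(D_{j'})$. Their homogeneous ideals are given by $(\ord_{t_j})_{\mu_j}(g)>m\mu_j\tau_j$ and by $(\ord_{t_{j'}})_0(g)>0$. Both ideals are spanned by multiples of the $\epsilon_{m,k}$. The first contains every $\epsilon_{m,k}$ with $k>\tau_jm$, and the second contains every $\epsilon_{m,k}$ with $k<\tau_{j'}m$.

So the two divisors are disjoint if $\tau_j<\tau_{j'}$. If $\tau_j\ge\tau_{j'}$, neither ideal contains any $\epsilon_{m,\tau_jm}$. As $\cO$ is local, neither does their sum, and the divisors meet. Thus $X$ determines the order relations.
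\end{proof}

The walls therefore lie on the hyperplanes
\[
a_j=1-\mu_j,\qquad a_j=1-(1-b)\mu_j,\qquad \mu_{j'}(1-a_j)=\mu_j(1-a_{j'}).
\]
The first two kinds are already visible over a DVR. The third is a wall exactly where $D_j$ meets $D_{j'}$ and $0<\tau_j=\tau_{j'}<b$. Crossing it at a general point changes $X$ only over $D_j\cap D_{j'}$, and so only in codimension two. The fiber over a generic point of $D_j\cap D_{j'}$ has three components on either side of this wall, and two on the wall.

\subsection{Characteristics two and three}
We now prove the last assertion of Theorem \ref{thm:snc}. Let $T=\mathbb A^2$ have coordinates $t_1,t_2$, let $\Delta=0$, and consider
\[
y^2+t_1^7y=x^3+t_2^{13}\quad(\text{characteristic }2),\qquad
y^2=x^3+t_1^9x+t_2^{13}\quad(\text{characteristic }3).
\]
In both cases the discriminant is a power of $t_1$, up to sign. Over the generic point of $\{t_1=0\}$ the fiber is $y^2=x^3+t_2^{13}$. It is nondegenerate, since $t_2^{13}$ is neither a square nor a cube. By Remark \ref{rem:integral}, $\mu$ vanishes on every prime divisor of $T$.

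However, the order of vanishing $v$ at the origin has $\mu(v)\ge13/6>2=A_\Delta(v)$. By the proof of Theorem \ref{thm:general}(3), the ideals $\cI_{m,0}$ are defined by finitely many valuations. So for $m>0$ they vanish on a finite set that contains the origin. Hence $T_0\to T$ has a curve over the origin. By Theorem \ref{thm:general}, the model $X$ exists and has a two-dimensional fiber. It is therefore not flat. \qed

\subsection{An example}
We end with two nodal fibers colliding to form a cusp. In characteristic zero, let $T=\mathbb A^2$ and take
\[
W:\ y^2=x^3+t_1x+t_2,\qquad\Delta=\{t_1=0\}+a\,\{4t_1^3+27t_2^2=0\}.
\]
Let $G$ be the exceptional curve of the blowup of the origin with weights $(2,3)$. On this blowup the ideal $(t_1^3,t_2^2)$ becomes $\cO(-6G)$, and $G$ plus the strict transform of $\Delta$ is log canonical. Hence $\mu(v)=\frac12v(G)$ and $A_\Delta(v)\ge(3-6a)v(G)$ for all $v$, with equality for $v=\ord_G$. It follows that
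\[
\cI_{m,k}=\big\{h:\ \ord_G(h)\ge\tfrac12\big((12a-5)m-k\big)\big\}.
\]
So $T_\tau$ is the weighted blowup for $\tau<12a-5$, and is $T$ otherwise. Theorems \ref{thm:general} and \ref{thm:algebra} give three ranges.
\begin{itemize}
\item For $a\le5/12$ we have $X=W$.
\item For $5/12<a\le(5+b)/12$, the fiber over the origin contains a surface, but the section is still isomorphic to $T$.
\item For $a>(5+b)/12$, the section is the weighted blowup of $T$.
\end{itemize}
For $b=1$ the walls are $5/12$ and $1/2$. These agree with the contraction of a pseudoelliptic surface and the flip of La Nave in the example of \cite[\S1.1]{AB21}.

\end{document}
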